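\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal T}
\newcommand{\bd}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\begin{document}

\title[A short proof of King's bound]{A short proof of King's bound for
the bridge number of a link in a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King proved that a link in the 1--skeleton of a triangulation of $S^3$
with $n$ tetrahedra has bridge number less than $2^{196n^2}$. We give a
short proof, by cutting the 1--skeleton into trivial tangles. Sharpening
one lemma lowers the bound to $2^{9n}$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is a short proof of the following theorem of
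King~\cite{king}.

\begin{theorem}\label{thm:main}
If a link $L$ lies in the 1--skeleton of a triangulation of $S^3$ with
$n$ tetrahedra, then its bridge number satisfies $b(L)<2^{196n^2}$. In
other words, $n>\frac1{14}\sqrt{\log_2 b(L)}$.
\end{theorem}

Linear bounds are known under shellability assumptions,
see~\cite{armentrout}, \cite{eh}. In general the bridge number can grow
exponentially with $n$, see~\cite{king}, \cite{kingpoly}.

Like King, we obtain Theorem~\ref{thm:main} from a statement about the
whole 1--skeleton $\T^1$ of the triangulation $\T$. Consider an embedding
$H\colon S^2\times I\to S^3$, where $I=[0,1]$, whose image contains
$\T^1$. Its \emph{critical points} are the vertices of $\T$ and the
points where an edge is tangent to a level $H(S^2\times\xi)$. It is a
\emph{$\T^1$--Morse embedding} if these points are finite in number and
lie on different levels, and each tangency is a local maximum or minimum
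of the edge. Their number is written $c(H,\T^1)$.

\begin{theorem}\label{thm:morse}
Every triangulation $\T$ of $S^3$ with $n$ tetrahedra has a
$\T^1$--Morse embedding $H$ with $c(H,\T^1)<2^{32n^2}$.
\end{theorem}

Each local maximum of a link $L\subset\T^1$ is a critical point of $H$.
So $b(L)\le c(H,\T^1)$, and Theorem~\ref{thm:main} follows. In~\cite{king},
Theorem~\ref{thm:morse} is proved with $196$ in place of $32$; an
improvement to $190$ is reported in~\cite{kingpoly}. With one more lemma
we remove the square from the exponent.

\begin{theorem}\label{thm:linear}
In Theorems~\ref{thm:main} and~\ref{thm:morse}, the upper bound can be
replaced by $2^{9n}$.
\end{theorem}

By King's examples, this is best possible up to the constant $9$.

King's proof is a quantitative study of the algorithm of
Rubinstein~\cite{rubinstein} and Thompson~\cite{thompson} for recognizing
$S^3$, as is the related work of Mijatovi\'c~\cite{mijatovic} on Pachner
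moves. It starts with a maximal system of normal spheres, finds spheres
with exactly one octagon in the complement, and then builds monotone
isotopies between tube sums of all these spheres. The control of the
tubes and of the octagon accounts for most of its length.

Our argument runs as follows. We take a system of spheres that is maximal
among all 2--normal spheres, with any number of octagons, and that meets
$\T^1$ in few points. Each complementary piece without a vertex becomes a
ball when some arcs of $\T^1$ are drilled out. The main point is that
$\T^1$ meets this ball in a trivial tangle. Otherwise thin position
produces a 2--normal sphere, which must be parallel to a boundary
component of the piece. Such a sphere would either cross a drilled arc or
give a position of the same tangle with fewer critical points. Finally we
glue the balls along discs, at the cost of one critical point per
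puncture. So we never normalize a surface, follow a tube or count
octagons, and we do not use the Rubinstein--Thompson theorem.

Several ingredients are borrowed. Lemma~\ref{lem:count} is a form of
Kneser's finiteness theorem~\cite{kneser}. Lemma~\ref{lem:small} and its
iteration condense Sections~3 and~4 of~\cite{king}, which rest on
Haken's equations~\cite{haken} and on estimates of the kind found
in~\cite{hlp}. Lemma~\ref{lem:level} is Gabai's thin position
argument~\cite{gabai}. Its application to a 1--skeleton, the conclusion
of Lemma~\ref{lem:twice}, and the device of joining boundary spheres
along edges all appear in~\cite{thompson}. We include proofs of all these
lemmas.

Section~\ref{sec:normal} collects the facts on 2--normal surfaces, and
Section~\ref{sec:systems} constructs the system of spheres. The gluing
lemma is in Section~\ref{sec:height}, and the tangles are shown to be
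trivial in Section~\ref{sec:trivial}. Theorem~\ref{thm:morse} follows in
Section~\ref{sec:proof}. Section~\ref{sec:linear} is needed only for
Theorem~\ref{thm:linear}.

Throughout, $\T$ is a triangulation of $S^3$ with $V$ vertices, $E$ edges
and $n$ tetrahedra, and $G=\T^1$. As in~\cite{king}, it is a simplicial
complex. Thus $n\ge5$ and $E\le2n$, and $\chi(S^3)=0$ gives $E=V+n$. We
work smoothly, with smoothly embedded simplices, as one may in dimension
three, and we round corners without comment. By Alexander's theorem, a
sphere in $S^3$ bounds a ball on each side. We write $U(\cdot)$ for a thin
regular neighbourhood and $\|S\|$ for the number of points of $S\cap G$.

\section{A review of 2--normal surfaces}\label{sec:normal}

A properly embedded arc in a 2--simplex, missing the vertices, is
\emph{normal} if it joins two different edges, and is a \emph{return} if
not. A \emph{normal curve} is a simple closed curve on the boundary of a
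tetrahedron that consists of normal arcs. It is \emph{long} if it has more
than three arcs. An isotopy is \emph{normal} if it stays transverse to
the simplices, and the \emph{type} of an arc, curve or disc is its normal
isotopy class. We use two elementary facts, see~\cite{matveev},
\cite{thompson}.
\begin{enumerate}
\item Disjoint long normal curves on the boundary of a tetrahedron have
the same type.
\item A normal curve that meets each edge at most twice consists of $3$,
$4$ or $8$ arcs, all of different types.
\end{enumerate}
A disc in the tetrahedron bounded by a curve as in (2) is a
\emph{2--normal disc}. It is a triangle or a \emph{long disc}, that is, a
square or an octagon. A closed embedded surface is \emph{2--normal} if it
meets every tetrahedron in 2--normal discs. By (1), it has at most five
types of discs in each tetrahedron.

Let $w(S)\in\mathbb Z^E$ record how often $S$ meets each edge. For a
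2--normal surface these numbers determine the arcs, hence the curves, and
hence the discs. This proves the following.

\begin{lemma}\label{lem:unique}
Two 2--normal surfaces $S,S'$ with $w(S)=w(S')$ are normally
isotopic.\qed
\end{lemma}

Disjoint, normally isotopic 2--normal spheres are called \emph{parallel}.
By Lemma~\ref{lem:unique}, the union of two such spheres is normally
isotopic to two nearby copies of one of them. So they bound a product
$S^2\times I$ that meets $G$ in vertical arcs. A 2--normal sphere inside
the product meets all these arcs equally often, and is therefore one more
parallel copy.

Fix a 2--normal surface $\Sigma$. Two normal arcs, or two 2--normal discs,
in its complement belong to the same \emph{class} if they have the same
type and no arc or disc of $\Sigma$ lies between them. Suppose we are
given disjoint 2--normal discs in each tetrahedron, all missing $\Sigma$.
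They can be fitted together to a surface missing $\Sigma$ exactly when,
for each class of arcs, the two adjacent tetrahedra contribute equally
many arcs. These are the \emph{matching equations}. The Euler
characteristic of the surface is linear in the numbers of discs, as one
sees by counting cells. We find small solutions with the next lemma.

\begin{lemma}\label{lem:cramer}
Let $A$ be an integer matrix whose minors have absolute value at most
$M\ge1$. Every non-negative integer solution of $Ax=0$ has a positive
integer multiple that is a sum of non-negative integer solutions with
entries at most $M$.
\end{lemma}

\begin{proof}
The cone of non-negative rational solutions is spanned by its extreme
rays. The solutions supported in the support of an extreme ray form a
line. By Cramer's rule, this line is spanned by a vector whose non-zero
entries are, up to sign, $1$ or minors of $A$.
\end{proof}

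\section{Maximal systems of 2--normal spheres}\label{sec:systems}

\begin{definition}
A \emph{system} $\Sigma$ is a disjoint union of pairwise non-parallel
2--normal spheres that includes $\bd U(v)$ for each vertex $v$. A
2--normal sphere disjoint from $\Sigma$ is \emph{new} if it is parallel to
no component of $\Sigma$. If there is no new sphere, $\Sigma$ is
\emph{maximal}. A system cuts the edges of $\T$ into \emph{segments} and
$S^3$ into compact \emph{pieces}.
\end{definition}

The piece containing a vertex $v$ is $U(v)$. By the remarks after
Lemma~\ref{lem:unique}, a 2--normal sphere inside a piece $N$ is new
unless it is parallel to a component of $\bd N$.

\begin{lemma}\label{lem:count}
A system has at most $V+n$ components.
\end{lemma}

\begin{proof}
Since $E=V+n$, it suffices to show that the vectors $w(S_i)$ of the
components are linearly independent. Write a relation as
$\sum a_iw(S_i)=\sum b_jw(S_j)$, with positive integer coefficients and
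disjoint sets of indices. Each side is realized by a union of parallel
copies. By Lemma~\ref{lem:unique}, some $S_i$ is then parallel to some
$S_j$, which is excluded.
\end{proof}

\begin{lemma}\label{lem:small}
If a system $\Sigma$ is not maximal, then some new sphere meets each
segment in at most $4\cdot2^{30n}$ points.
\end{lemma}

\begin{proof}
Let $S$ be a new sphere. Take one unknown for each class of discs that
occurs in $S$, and write the matching equations as $Ax=0$. Every
non-negative integer solution describes a 2--normal surface missing
$\Sigma$.

Call a class of discs \emph{inner} if it lies between two discs of
$\Sigma$ of its own type, and \emph{outer} otherwise. An inner class
shares no class of arcs with another class of discs in the same
tetrahedron. So in the submatrix of inner columns, each row has at most
one entry $1$, at most one entry $-1$, and zeros elsewhere. All minors of
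such a matrix are $0$ or $\pm1$, see~\cite[Chapter~19]{schrijver}. Each
type has at most two outer classes. Hence there are at most $10n$ outer
columns, each with at most eight non-zero entries, all $\pm1$. Expansion
along these columns bounds every minor of $A$ by $8^{10n}=2^{30n}$.

Let $x(S)$ be the solution given by $S$. By Lemma~\ref{lem:cramer}, some
multiple $m\,x(S)$ is a sum of solutions with entries at most $2^{30n}$.
One summand has positive Euler characteristic, so one of its components
is a sphere $F$. In a tetrahedron containing a given segment, the segment
meets at most two classes of triangles of $F$ and at most two corners of
classes of long discs. So it meets $F$ in at most $4\cdot2^{30n}$ points.

The solution $m\,x(S)-x(F)$ describes a surface $Z$ missing $\Sigma$. If
$F$ were parallel to a component $S'$ of $\Sigma$, then
$w(Z\cup S')=m\,w(S)$, and $S'$ would be parallel to $S$ by
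Lemma~\ref{lem:unique}. Hence $F$ is new.
\end{proof}

\begin{proposition}\label{prop:system}
There is a maximal system $\Sigma$ with $\|\Sigma\|<6n\cdot2^{31n^2}$.
\end{proposition}

\begin{proof}
Start with the spheres $\bd U(v)$, which give $3E\le6n$ segments, and add
spheres from Lemma~\ref{lem:small} as long as possible. Each step
multiplies the number of segments by at most $1+4\cdot2^{30n}<2^{31n}$.
By Lemma~\ref{lem:count} there are at most $n$ steps. The final number of
segments is $E+\|\Sigma\|$.
\end{proof}

\section{Height functions}\label{sec:height}

\begin{definition}
Let $X$ be a ball and $\tau\subset X$ a graph transverse to $\bd X$. A
\emph{height function} on $X$ is a smooth function $f$, constant on
$\bd X$, whose only singularity is a non-degenerate minimum. We require
that this minimum lies off $\tau$ and that $f$ is a Morse function on each
edge of $\tau$. The local extrema inside the edges and the vertices of
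$\tau$ inside $X$ are the \emph{critical points} of $f$ on $\tau$; they
are to have distinct heights. Let $c(X,\tau)$ be their least possible
number, and call $f$ \emph{optimal} if it attains this number. For
$X\subset S^3$, put $c(X)=c(X,G\cap X)$.
\end{definition}

\begin{lemma}\label{lem:glue}
If a properly embedded disc $D$, transverse to $G$, cuts a ball
$X\subset S^3$ into balls $X_1$ and $X_2$, then
$c(X)\le c(X_1)+c(X_2)+\|D\|$.
\end{lemma}

\begin{proof}
Thicken $D$ to a product $D\times I$ that meets $G$ in vertical arcs, and
regard $X_1,X_2$ as the two remaining balls. Let $f_1,f_2$ be optimal
height functions on them. For $x\in D$, prolong $x\times I$ by gradient
lines to the minima of $f_1$ and $f_2$. For generic $x$ the resulting arc
$\gamma$ misses $G$.

We exhaust $X$ by a growing ball. First let it grow from a point to
$U(\gamma)$. Then add the sublevel sets of $f_1$, and after that those of
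$f_2$. These unions are balls, since $\gamma$ crosses each level once, and
we pass $c(X_1)+c(X_2)$ critical points. Finally add $D_s\times I$, where
the disc $D_s$ grows from a neighbourhood of $x$ to all of $D$. Each of
the $\|D\|$ vertical arcs is swallowed with one local maximum. If we round
the corners and let the whole boundary advance slightly at all times, the
boundary spheres are the levels of a height function with the stated
number of critical points.
\end{proof}

\section{Trivial tangles}\label{sec:trivial}

Let $\Sigma$ be a maximal system and $N$ a piece containing no vertex. Let
$S_0$ be any component of $\bd N$ and $S_1,\dots,S_k$ the others. Denote
by $X_i$ the ball bounded by $S_i$ on the side away from $N$.

\begin{construction}\label{con:ball}
The graph $G$ is connected and meets every $X_i$. So we can number
$S_1,\dots,S_k$ in such a way that, for each $i\ge1$, some segment
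$e_i\subset N$ joins $S_i$ to an $S_j$ with $j<i$. Let $X_i'$ be the union
of $X_i$ and a thin tube around $e_i$ in $N$. From the ball
$N\cup X_1\cup\dots\cup X_k$ remove $X_1',\dots,X_k'$, in this order. Each
$X_i'$ is cut off by a disc that meets $G$ in $\|S_i\|-1$ points, and
$c(X_i')=c(X_i)$. What remains is a ball $B$, namely $N$ with
$e_1,\dots,e_k$ drilled out. Put $\tau=G\cap B$.
\end{construction}

The tangle $\tau$ consists of the other segments in $N$. For a tetrahedron
$t$, the components of $N\cap t$ are balls, and so are those of $B\cap t$.

\begin{proposition}\label{prop:trivial}
Some height function on $B$ has exactly one critical point on each arc of
$\tau$. In particular, $c(B)\le\frac12\|\bd N\|$.
\end{proposition}

For the rest of the section, suppose that this is false. Then every height
function has a local maximum on $\tau$. Among the optimal ones, choose $f$
so that as few local minima of $\tau$ as possible lie below the lowest
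local maximum. Let $\xi_+$ be the height of this maximum, and let $\xi_-$
be the height of the next lower critical point on $\tau$, which is a local
minimum. After a small perturbation, $f$ is a Morse function with distinct
critical values on each 2--simplex. By a \emph{level} we now mean a sphere
$P=f^{-1}(\xi)$ with $\xi_-<\xi<\xi_+$. Every level meets $\tau$, and does
so transversely. An isotopy of $\tau$ in $B$ amounts to a change of $f$,
so we may move $\tau$ to contradict the choice of $f$.

\begin{lemma}\label{lem:arc}
Let $\alpha\subset\tau$ be an arc with its ends on a level $P$. If
$\alpha$ can be isotoped in $B$ onto an arc in $P$, with the rest of
$\tau$ fixed, then the interior of $\alpha$ misses $P$.
\end{lemma}

\begin{proof}
Otherwise $P$ cuts $\alpha$ into at least two arcs, each containing a
critical point. After the isotopy, the horizontal arc can be tilted so
that it contains at most one. So $f$ would not be optimal.
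\end{proof}

\begin{lemma}\label{lem:level}
Some level is transverse to all 2--simplices and contains no return.
\end{lemma}

\begin{proof}
Let $P$ be any level and $\beta\subset P$ a return in a 2--simplex
$\sigma$. It cuts off a disc $D\subset\sigma$, bounded by $\beta$ and by
an arc $\alpha$ of an edge. Each component of
$\sigma\setminus\operatorname{int}B$ contains a normal arc and misses
$\beta$, so it misses $D$. Thus $D\subset B$ and $D\cap\tau=\alpha$. By
Lemma~\ref{lem:arc}, $\alpha$ lies entirely above or entirely below $P$.
Call $\beta$ \emph{upper} or \emph{lower} accordingly.

We claim that no level $P$ contains both an upper return $\beta_+$ and a
lower return $\beta_-$. Suppose it does, and let $\alpha_\pm$ and $D_\pm$
be the corresponding arcs and discs. There are two cases.
\begin{enumerate}
\item The arcs $\alpha_\pm$ share an end. If $\beta_\pm$ lie in different
2--simplices, we can slide $\alpha_-\cup\alpha_+$ across $D_-\cup D_+$
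into $P$. If they lie in the same one, $\beta_-\cup\beta_+$ contains a
return joining the ends of $\alpha_-\cup\alpha_+$, and we slide across its
disc. Both contradict Lemma~\ref{lem:arc}.
\item The arcs $\alpha_\pm$ are disjoint. If $\beta_-$ met $\beta_+$, they
would lie in a component of some $P\cap\sigma$ with four ends, that is, in
a cross centred at a saddle. Then $\alpha_-$ and $\alpha_+$ would lie in
opposite sectors of the cross, hence on the same side of $P$. So
$\beta_\pm$ are disjoint, and so are $D_\pm$. Slide $\alpha_\pm$ across
$D_\pm$ onto $\beta_\pm$. Then turn $\beta_+$ into a single maximum just
below $P$, and $\beta_-$ into a single minimum just above $P$. The number
of critical points has not grown, and fewer minima lie below the lowest
maximum. This contradicts the choice of $f$.
\end{enumerate}

So the sets $J_+,J_-\subset(\xi_-,\xi_+)$ of heights with an upper,
respectively lower, return are disjoint. They are closed in
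$(\xi_-,\xi_+)$. Indeed, the points of $P\cap\tau$ vary continuously and
stay distinct, and a limit of arcs joining two of them is a connected
subset of the limiting graph $P\cap\sigma$. They are also non-empty. At
the minimum of height $\xi_-$, the function $f$ increases into some
adjacent 2--simplex, because the dihedral angles are less than $\pi$. This
gives lower returns just above $\xi_-$. Likewise there are upper returns
just below $\xi_+$. Since an interval is connected, the complement of
$J_-\cup J_+$ is open and non-empty. A generic height in it gives the
desired level.
\end{proof}

Fix a level $P$ as in Lemma~\ref{lem:level}. It meets the 2--simplices in
normal arcs and circles.

\begin{lemma}\label{lem:twice}
A normal curve in $P$ meets each edge at most twice.
\end{lemma}

\begin{proof}
Otherwise there are a tetrahedron $t$, a normal curve
$\zeta\subset P\cap\bd t$, and an arc $\alpha$ of an edge with both ends
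and an interior point on $\zeta$. By fact (1) of Section~\ref{sec:normal},
$\bd N\cap t$ consists of triangles. Each of them separates $t$, misses
$\zeta$ and meets an edge at most once, so it misses $\alpha$. Thus
$\alpha$ lies in a single segment, which belongs to $\tau$ because it
meets $P$.

Let $R$ be the component of $B\cap t$ containing $\zeta\cup\alpha$. Push
the interior of $\alpha$ slightly into $R$. Take an arc of $\zeta$ with
the same ends, and push its interior slightly into $R$ along $P$. We get
two boundary-parallel arcs with the same ends in the ball $R$, and any two
such arcs are isotopic relative to their ends. Since the interior of $R$
misses $\tau$, this contradicts Lemma~\ref{lem:arc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trivial}]
Let $W$ be a regular neighbourhood in $P$ of the union of the normal arcs
of $P$. Each boundary circle of $W$ is a normal curve pushed slightly into
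its tetrahedron $t$. Cap these circles off by disjoint discs in the balls
that form $N\cap t$. By Lemma~\ref{lem:twice}, the result is a non-empty
2--normal surface $F$ inside $N$, with $F\cap G=P\cap G$. Its components
are spheres, because $W$ is planar. As $\Sigma$ is maximal, each of them
is parallel to some $S_j$.

A sphere in $N$ parallel to $S_j$ meets every segment in $N$ that ends on
$S_j$. If $k\ge1$, one of these segments was drilled out and misses $P$.
Hence $k=0$ and $B=N$.

Let $B'\subset B$ be the ball bounded by the innermost component of $F$,
and put $\tau'=\tau\cap B'$. Then $(B',\tau')\cong(B,\tau)$, and $P$ meets
$\tau'$ only in its ends. These ends lie on the connected surface
$W\cap\bd B'$, hence inside a disc $\Delta\subset P\cap\bd B'$. All arcs
of $\tau'$ leave $\Delta$ to the same side. So $\tau'$ lies in one of the
two balls bounded by $P$ in $S^3$, say $Y$. The balls complementary to $Y$
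and to $B'$ both lie on the other side of $\Delta$ and meet $\tau'$ only
in its ends. Either of them can be shrunk, by an isotopy of $S^3$ fixing
$\tau'$, to a thin collar on that side of $\Delta$. Therefore
\[
(Y,\tau')\cong(B',\tau')\cong(B,\tau).
\]
If $Y\subset B$, then $f$ is a height function on $Y$. If not, then $-f$
on $Y\cap B$ extends over $X_0$ to a height function on $Y$. In both cases
the critical points on $\tau'$ are critical points of $f$ on $\tau$, all
on one side of $P$. But $f$ has critical points on both sides of $P$, at
the heights $\xi_-$ and $\xi_+$. So $c(Y,\tau')<c(B,\tau)$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:morse}}\label{sec:proof}

Let $\Sigma$ be a maximal system and $X$ a ball bounded by one of its
components. We show, by induction on the number of pieces $N$ in $X$, that
\[
c(X)\le2\sum_{N\subset X}\|\bd N\|.
\]
If $X=U(v)$, take it to be a small round ball with its centre slightly off
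$v$. The squared distance from the centre is strictly convex along each
edge, so $c(X)\le1+\|\bd X\|$. Otherwise apply Construction~\ref{con:ball}
to the piece $N\subset X$ adjacent to $S_0=\bd X$. Lemma~\ref{lem:glue}
and Proposition~\ref{prop:trivial} give
\[
c(X)\le c(B)+\sum_{i=1}^k\bigl(c(X_i)+\|S_i\|\bigr)
\le2\|\bd N\|+\sum_{i=1}^kc(X_i),
\]
which completes the induction.

Now take optimal height functions on the two balls bounded by one
component of $\Sigma$. Outside small neighbourhoods of their two minima,
their level spheres form a $\T^1$--Morse embedding $H$. Each component of
$\Sigma$ borders two pieces, so
\begin{equation}\label{eq:total}
c(H,\T^1)\le4\|\Sigma\|.
\end{equation}
For the system of Proposition~\ref{prop:system}, this is less than
$24n\cdot2^{31n^2}<2^{32n^2}$. Theorems~\ref{thm:morse}
and~\ref{thm:main} are proved.\qed

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

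By \eqref{eq:total}, we only need a smaller maximal system.
Mijatovi\'c~\cite{mijatovic} points out that the size of the system is
also the only source of the quadratic exponent in his bound. Given a
system $\Sigma$, call a tetrahedron \emph{unused} if $\Sigma$ has no long
disc in it. We charge the size of a new sphere to the tetrahedra that it
uses up. This is suggested by Tollefson's quadrilateral
coordinates~\cite{tollefson} and by the crushing of Jaco and
Rubinstein~\cite{jr}, in which every tetrahedron containing a square
disappears.

\begin{lemma}\label{lem:smaller}
If $\Sigma$ is not maximal, then for some $p\ge0$ there is a new sphere
that has long discs in exactly $p$ unused tetrahedra and meets each
segment in at most $10\cdot16^p$ points.
\end{lemma}

\begin{proof}
Choose a new sphere $S$ with long discs in as few unused tetrahedra as
possible, and pick one long disc from each of them, say $Q_1,\dots,Q_p$.
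Let $N$ be the piece containing $S$, with boundary components $S_i$. Every
disc of $S$ is parallel in $N$ to some $Q_j$ or to a disc of $\bd N$. We
therefore consider families of $y_j$ copies of each $Q_j$ and $h(d)$
copies of each disc $d$ of $\bd N$, pushed into $N$. Orient $\bd N$ as the
boundary of $N$, and regard $h$ as a cellular 2--chain on it.

We first rewrite the matching equations. The piece $N$ has no vertex, so
it meets the 2--simplices in hexagons and in rectangles between parallel
arcs. Let $K$ be the graph whose vertices are the segments in $N$ and
whose edges are the rectangles. The ends of the segments and the sides of
the rectangles on $\bd N$ form a double cover of $K$. For a chain $\phi$
in $K$, let $\tilde\phi$ be the chain on $\bd N$ in which each cell is
replaced by the sum of its two lifts.

The disc $Q_j$ lies between four triangles of $\bd N$. Each side of $Q_j$
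is parallel, within a hexagon, to a side of one of these triangles. Orient
the latter side as the boundary of its triangle, and let $\lambda_j$ be
the sum of these oriented arcs. At a corner of $Q_j$ on a segment $e$, the
two corresponding arcs of $\lambda_j$ have an end on $e$. If they belong
to the same triangle, these ends cancel. If not, both arcs point towards
$e$ or both point away from it, since the boundaries of the two triangles
turn around $e$ in opposite senses. Hence $\bd\lambda_j=\tilde\kappa_j$,
where $\kappa_j$ is a signed sum of at most eight vertices of $K$.

The coefficient of an arc in $\bd h+\sum y_j\lambda_j$ is the difference
between the numbers of its copies supplied by the two adjacent tetrahedra.
The matching equations say that this difference vanishes at a side of a
hexagon, and that the differences at the two sides of a rectangle cancel.
The discs of $\bd N$ in one tetrahedron orient these two sides in opposite
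directions. So $(h,y)$ satisfies the matching equations if and only if
\begin{equation}\label{eq:match}
\bd h+\sum y_j\lambda_j=\tilde\phi
\end{equation}
for some 1--chain $\phi$ in $K$. In that case $\bd\phi=\sum y_j\kappa_j$.

Let $(h,y,\phi)$ describe $S$. We decompose it into small solutions. The
chain $\sum y_j\kappa_j$ bounds in $K$ exactly when its coefficients add
up to zero on each component of $K$. This is a linear system in $p$
unknowns with minors of absolute value at most $8^p$. By
Lemma~\ref{lem:cramer}, some multiple $my$ is a sum of non-negative
solutions $y'$ with entries at most $8^p$. For each of them choose a chain
$\phi'$, supported in a forest, with $\bd\phi'=\sum y_j'\kappa_j$. The
remainder $m\phi-\sum\phi'$ is a cycle. Write it as a sum of simple cycles
$\phi'$, and pair each of these with $y'=0$. Now $m(y,\phi)$ is the sum of
all the pairs $(y',\phi')$.

For each pair, write the cycle $z'=\tilde\phi'-\sum y_j'\lambda_j$ as a
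sum of oriented simple closed curves, without cancellation. If $\phi'$ is
a simple cycle, there are at most two curves. If $\phi'$ is supported in a
forest, then so is $\tilde\phi'$. Each curve uses an arc outside this
forest, so there are at most $8\sum y_j'\le8p\cdot8^p\le4\cdot16^p$
curves. An oriented simple closed curve on a sphere bounds a positively
oriented disc. So in both cases $z'=\bd h'$ with $0\le h'\le4\cdot16^p$.
By \eqref{eq:match}, $(h',y')$ describes a 2--normal surface $F'$ inside
$N$. It meets each segment in at most
$2\cdot4\cdot16^p+2\cdot8^p\le10\cdot16^p$ points.

The chain $\sum h'-mh$ is a 2--cycle on $\bd N$. Hence
\[
\sum w(F')+\sum a_iw(S_i)=m\,w(S)+\sum b_iw(S_i)
\]
for some integers $a_i,b_i\ge0$. Delete from each $F'$ the components
parallel to an $S_i$, and increase the $a_i$ accordingly. The remaining
discs of all the $F'$ together satisfy the matching equations, so they
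form a surface $Z$ inside $N$. By Lemma~\ref{lem:unique}, $Z$ together
with $a_i$ copies of each $S_i$ is normally isotopic to $m$ copies of $S$
together with $b_i$ copies of each $S_i$. As $S$ is new, $Z$ is a
non-empty union of spheres. Thus $\sum\chi(F')=\chi(Z)>0$, and some
remaining component of some $F'$ is a sphere. This sphere is new. Its long
discs in unused tetrahedra are copies of the $Q_j$, and all $p$ of them
occur, by the choice of $S$.
\end{proof}

Repeat the proof of Proposition~\ref{prop:system} with
Lemma~\ref{lem:smaller} in place of Lemma~\ref{lem:small}. A step that
uses up $p$ tetrahedra multiplies the number of segments by at most
$11\cdot16^p$. There are at most $n$ steps, and their values of $p$ add up
to at most $n$. We obtain a maximal system with
$\|\Sigma\|<6n\cdot176^n$. Since $n\ge5$, inequality \eqref{eq:total}
gives
\[
b(L)\le c(H,\T^1)<24n\cdot176^n<2^{9n}.
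\]
This proves Theorem~\ref{thm:linear}.\qed

\end{document}
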